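\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BI}{\mathcal{BI}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\title[Generating the congruence subgroups of braid groups]{A short proof of the generation theorem for congruence subgroups of braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banerjee and Huxford showed that the braid Torelli group and the $m$th powers of half-twists together generate the level $m$ congruence subgroup of $B_n$, provided that $n\geq5$ or $m\leq5$. We give a short proof. It replaces their induction on $n$ by a single identity between commuting transvections, and it treats all $n\geq3$ together. The only result quoted is the classical generation of principal congruence subgroups of $\Sp_{2g}(\ZZ)$ by powers of transvections.
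\end{abstract}

\maketitle

\section{Introduction}

Fix integers $m\geq1$ and $n\geq2$, and write $\sigma_1,\ldots,\sigma_{n-1}$ for the Artin generators of the braid group $B_n$. The theorem we prove involves the following subgroups.

\subsection*{Powers of half-twists}
The conjugates of the $\sigma_i$ are called \emph{half-twists}. Their $m$th powers generate a normal subgroup of $B_n$, denoted by $B_n^m$.

\subsection*{The Torelli and congruence subgroups}
Setting $t=-1$ in the unreduced Burau representation gives the \emph{integral Burau representation}
\[
  \rho_n\colon B_n\to\GL_n(\ZZ),\qquad
  \sigma_i\mapsto I_{i-1}\oplus\begin{psmallmatrix}2&1\\-1&0\end{psmallmatrix}\oplus I_{n-i-1}.
\]
Its kernel is the \emph{braid Torelli group} $\BI_n$. The braids $\beta$ with $\rho_n(\beta)\equiv I\pmod m$ form the \emph{level $m$ congruence subgroup} $B_n[m]$.

\begin{maintheorem}[Banerjee--Huxford \cite{BH24}]\label{main}
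If $n=2$, or $n\geq5$, or $m\leq5$, then
\[
  B_n[m]=\langle\BI_n,B_n^m\rangle.
\]
\end{maintheorem}

The equality fails for all other pairs $(n,m)$ \cite{BH24}. Together with the generators of $\BI_n$ found by Brendle, Margalit and Putman \cite{BMP15}, the theorem answers a question of Margalit \cite[Problem 3.5]{Mar19} for $n\geq5$.

Our proof starts from the observation that one can afford to multiply the level by any power of $2$. It is then enough to show that $\rho_n(B_n^m)$ contains the $8m$th powers of certain transvections, where \cite{BH24} works with $2m$th powers. This weaker statement has a direct proof: each such $8m$th power is an explicit product of powers of three transvections coming from half-twists.

We quote one result, Theorem~\ref{classical}, which is also used in \cite{BH24}. It concerns the full symplectic group, and is due to Mennicke in genus at least two. An input of this kind is to be expected. By A'Campo's theorem \cite{AC79}, the image of $B_{2g+1}$ contains $\Sp_{2g}(\ZZ)[2]$, so Theorem~\ref{main} gives back Mennicke's theorem at every even level.

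\subsection*{Related work}
Before \cite{BH24}, generators of $B_n[m]$ had been found for particular levels by Arnol'd \cite{Arn68}, Assion \cite{Ass78}, Wajnryb \cite{Waj91}, Brendle--Margalit \cite{BM18} and Stylianakis \cite{Sty18}, among others.

The plan of comparing levels $m$ and $2m$, and of reaching Mennicke's theorem through powers of transvections, belongs to Banerjee and Huxford. So do the statement of Proposition~\ref{doubling} and the notation. Their proof has three further components.
\begin{itemize}
\item They obtain the powers of transvections by a four-step induction on $n$, adapted from Janssen (see \cite{Jan83}). It rests on Wajnryb's description of the orbits of the Burau group \cite[Proposition 1]{Waj80}. Section~\ref{transvections} uses neither the induction nor Wajnryb's result.
\item They compare the levels by reducing to powers of $2$ and applying theorems of Newman--Smart \cite{NS64}, Arnol'd \cite{Arn68} and Moore \cite{Moo97}. In Section~\ref{levels} we write down the required element.
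\item For even $n$ they determine a nilpotent subgroup of a vector stabilizer in the symplectic group, and they give a separate argument for $n=4$. In Section~\ref{reduction} one product of two powers of transvections does both jobs.
\end{itemize}

Several of our smaller steps have precedents. Lemma~\ref{cycles} is a special case of Wajnryb's result, which we prove from scratch. Quadratic relations among commuting transvections are used in \cite[Section 6]{BH24}, following Janssen. The odd case of Proposition~\ref{doubling} is the device of \cite{Sty18,ABGH20}, and the even case uses the standard linearization of congruence quotients found in \cite{NS64}. At level $2$, involutions that negate a hyperbolic plane, and the handling of even $n$ by correcting the image of one vector, both appear in \cite[Section 3]{BM18}.

\subsection*{Outline of the paper}
Section~\ref{burau} fixes notation and Section~\ref{symplectic} states the classical input. Section~\ref{levels} compares levels $m$ and $2m$. Section~\ref{reduction} deduces Theorem~\ref{main} from Theorem~\ref{eight}, the statement about $8m$th powers, which is proved in Section~\ref{transvections}.

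\section{The integral Burau representation in terms of transvections}\label{burau}

Let $\Gamma_n$, $\Gamma_n^m$ and $\Gamma_n[m]$ be the images of $B_n$, $B_n^m$ and $B_n[m]$ under $\rho_n$. Since $B_n[m]$ is the full preimage of $\Gamma_n[m]$, Theorem~\ref{main} says that $\Gamma_n[m]=\Gamma_n^m$.

Give $\ZZ^n$, with standard basis $e_1,\ldots,e_n$, the alternating form
\[
  \langle u,v\rangle\coloneqq\sum_{i<j}(u_iv_j-u_jv_i).
\]
Let $W\leq\ZZ^n$ consist of the vectors whose coordinates sum to zero. It has the basis $c_i\coloneqq e_i-e_{i+1}$, $1\leq i<n$, and
\begin{equation}\label{pairing}
  \langle c_i,v\rangle=v_i+v_{i+1}\qquad\text{for all } v\in\ZZ^n.
\end{equation}

\begin{definition}[\textbf{Transvections}]
For $x\in\ZZ^n$, put $N_xv\coloneqq\langle x,v\rangle x$. The \emph{transvection} along $x$ is the isometry $T_x\coloneqq I+N_x$.
\end{definition}

We have $T_x^k=I+kN_x$ for all $k\in\ZZ$, and $AT_xA^{-1}=T_{Ax}$ for every isometry $A$. By \eqref{pairing}, $\rho_n(\sigma_i)=T_{c_i}$. Hence each $A\in\Gamma_n$ is an isometry, fixes $W^\perp$ pointwise, and satisfies $Av-v\in W$ for all $v\in\ZZ^n$.

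\begin{definition}[\textbf{Vanishing cycles}]
A \emph{vanishing cycle} is a vector $Ac_i$ with $A\in\Gamma_n$ and $1\leq i<n$.
\end{definition}

The images of the half-twists are the transvections along vanishing cycles. Their $m$th powers generate $\Gamma_n^m$, so $\Gamma_n^m\leq\Gamma_n[m]$. Every $e_i-e_j$ with $i<j$ is a vanishing cycle, because $T_{c_j}^{-1}(e_i-e_j)=e_i-e_{j+1}$ for $i<j<n$.

If a sublattice $U\leq\ZZ^n$ has a symplectic basis, then $\ZZ^n=U\oplus U^\perp$. We regard $\Sp(U)$ as a subgroup of $\GL_n(\ZZ)$ by letting it act trivially on $U^\perp$. For $x\in U$, this identifies the transvection of $U$ along $x$ with $T_x$.

\begin{lemma}\label{plane}
If $a$ and $b$ are vanishing cycles with $\langle a,b\rangle=1$, then $\Gamma_n$ contains $\Sp(\ZZ a+\ZZ b)\cong\SL_2(\ZZ)$.
\end{lemma}

\begin{proof}
In the basis $(a,b)$, the matrices of $T_a$ and $T_b$ are $\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$ and $\begin{psmallmatrix}1&0\\-1&1\end{psmallmatrix}$, and these generate $\SL_2(\ZZ)$.
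\end{proof}

\section{Background on symplectic congruence subgroups}\label{symplectic}

Let $U$ be a lattice of rank $2g$ with a symplectic basis, and let $\Sp(U)[k]$ be the subgroup of $\Sp(U)$ acting trivially on $U/kU$.

\begin{theorem}\label{classical}
Let $k\geq1$. If $g\geq2$, or if $g=1$ and $k\leq5$, then $\Sp(U)[k]$ is generated by the elements $T_x^k$ with $x\in U$.
\end{theorem}

For $g\geq2$ this is Mennicke's theorem \cite[Section 10]{Men65}. For $g=1$ it follows from \cite{Mil02}; see also \cite[Chapter VII, Section 13]{New72}.

\begin{remark}
The case $g=1$ is a count of the orders of polyhedral groups. Let $(a,b)$ be a symplectic basis and let $M$ be the normal closure of $T_a^k$ in $\SL_2(\ZZ)$. Then $\SL_2(\ZZ)/{\pm M}$ is the $(2,3,k)$ triangle group, of order $1,6,12,24,60$ for $k=1,\ldots,5$. These are also the orders of $\SL_2(\ZZ/k\ZZ)/\{\pm I\}$, so $\pm M=\pm\SL_2(\ZZ)[k]$. The signs can be dropped, since $-I\notin\SL_2(\ZZ)[k]$ for $k\geq3$, while $-I=T_a^2T_{a-b}^2T_b^2\in M$ for $k\leq2$.
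\end{remark}

\section{Doubling the level}\label{levels}

The following is \cite[Theorem 4.1]{BH24}. We prove it directly.

\begin{proposition}\label{doubling}
For all $m\geq1$ and $n\geq2$ we have $\Gamma_n[m]=\Gamma_n^m\cdot\Gamma_n[2m]$.
\end{proposition}

\begin{proof}
Given $A\in\Gamma_n[m]$, we must find $B\in\Gamma_n^m$ with $B\equiv A\pmod{2m}$.

Suppose that $m$ is odd. Write $A$ as a word in the $T_{c_i}^{\pm1}$, and form $B$ by raising each letter to the $m$th power. Then $B\equiv A\pmod 2$ and $B\equiv I\equiv A\pmod m$, as required.

Suppose that $m$ is even, and write $A=I+mX$. The columns of $X$ lie in $W$. For $u\in W$ and $v\in\ZZ^n$ we have
\begin{equation}\label{dot}
  \langle u,v\rangle\equiv\sum_{i\neq j}u_iv_j=-\sum_i u_iv_i\pmod 2.
\end{equation}
Since $A$ is an isometry,
\[
  \langle Xe_i,e_j\rangle+\langle e_i,Xe_j\rangle+m\langle Xe_i,Xe_j\rangle=0,
\]
so $X$ is symmetric modulo $2$ by \eqref{dot}. Also by \eqref{dot}, the odd entries of $N_{e_i-e_j}$ are exactly those in positions $(i,i)$, $(i,j)$, $(j,i)$ and $(j,j)$. Hence
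\[
  Y\coloneqq\sum_{i<j}X_{ij}N_{e_i-e_j}
\]
agrees with $X$ modulo $2$ off the diagonal. Both matrices have zero column sums, so $Y\equiv X\pmod2$. As $2m$ divides $m^2$, the product
\[
  B\coloneqq\prod_{i<j}T_{e_i-e_j}^{mX_{ij}}\in\Gamma_n^m,
\]
taken in any order, satisfies $B\equiv I+mY\equiv A\pmod{2m}$.
\end{proof}

\section{Reduction to \texorpdfstring{$8m$}{8m}th powers of transvections}\label{reduction}

The next statement is proved in Section~\ref{transvections}.

\begin{theorem}\label{eight}
Let $m\geq1$ and $n\geq3$. Then $T_x^{8m}\in\Gamma_n^m$ for every $x\in W$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{eight}]
If $n=2$, then $\Gamma_2$ is generated by $T_{c_1}$, and $T_{c_1}^j\equiv I\pmod m$ exactly when $m\mid j$. So let $n\geq3$, and put $k\coloneqq8m$. Since $\Gamma_n^{4m}\leq\Gamma_n^{2m}\leq\Gamma_n^m$, three applications of Proposition~\ref{doubling} give
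\[
  \Gamma_n[m]=\Gamma_n^m\cdot\Gamma_n[k].
\]
It therefore suffices to show that every $A\in\Gamma_n[k]$ lies in $\Gamma_n^m$.

Let $g\coloneqq\lfloor(n-1)/2\rfloor$ and $U\coloneqq\ZZ c_1+\cdots+\ZZ c_{2g}$. By \eqref{pairing}, the pairs $(c_1+c_3+\cdots+c_{2i-1},\,c_{2i})$ with $1\leq i\leq g$ form a symplectic basis of $U$. We claim that
\begin{equation}\label{block}
  \Sp(U)[k]\leq\Gamma_n^m.
\end{equation}
For $n\geq5$ this follows from Theorems~\ref{classical} and~\ref{eight}. For $n=3,4$ we have $g=1$ and $m\leq5$. By Lemma~\ref{plane}, every primitive vector $p\in U$ is then a vanishing cycle. Since $T_{\lambda p}=T_p^{\lambda^2}$, Theorem~\ref{classical} shows that $\Gamma_n^m$ contains even $\Sp(U)[m]$.

If $n$ is odd, then $U=W$. Thus $A$ preserves $U$ and fixes $U^\perp$ pointwise, so $A\in\Sp(U)[k]$ and we are done by \eqref{block}.

If $n$ is even, let $w\coloneqq c_1+c_3+\cdots+c_{n-1}$. By \eqref{pairing} we have $w\perp W$, $e_n\perp U$ and $\langle w,e_n\rangle=1$. Hence $\Gamma_n$ fixes $w$, and
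\[
  W=U\oplus\ZZ w,\qquad U^\perp=\ZZ w\oplus\ZZ e_n,\qquad U=\{w,e_n\}^\perp.
\]
Since $Ae_n-e_n\in kW$, we can write $Ae_n=e_n+k(u+tw)$ with $u\in U$ and $t\in\ZZ$. Put
\[
  B\coloneqq T_w^{k(t-1)}\,T_{u+w}^{k}.
\]
Then $B\in\Gamma_n^m$ by Theorem~\ref{eight}, $B\equiv I\pmod k$, and
\[
  Be_n=e_n+k(u+w)+k(t-1)w=Ae_n.
\]
So $B^{-1}A$ fixes both $w$ and $e_n$, and therefore lies in $\Sp(U)[k]$. By \eqref{block}, $A\in\Gamma_n^m$.
\end{proof}

\begin{remark}
The hypothesis $m\leq5$ for $n=3,4$ was used only in \eqref{block}. For arbitrary $m$, let $R\subseteq B_3[m]$ be a set whose image in $\Sp(U)\cong\SL_2(\ZZ)$ has normal closure containing $\SL_2(\ZZ)[8m]$. Replace $B_n^m$ by the normal closure of $R\cup\{\sigma_1^m\}$ in $B_n$. Then \eqref{block} holds by hypothesis, and the same proof shows that this normal closure and $\BI_n$ generate $B_n[m]$. With the generators of $\BI_n$ from \cite{BMP15}, this recovers the supplementary theorem of \cite{BH24} for $n=3,4$, which makes the stronger assumption with $2m$ in place of $8m$.
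\end{remark}

\section{Proof of the result on \texorpdfstring{$8m$}{8m}th powers}\label{transvections}

Let $n\geq3$ and $H\coloneqq\ZZ c_1+\ZZ c_2$, so that $W=H\oplus(W\cap H^\perp)$. We first produce vanishing cycles, using the fact that a product of two reflections in parallel hyperplanes is a translation.

\begin{lemma}\label{cycles}
If $p\in H$ is primitive and $q\in W\cap H^\perp$, then $p+2q$ is a vanishing cycle.
\end{lemma}

\begin{proof}
By Lemma~\ref{plane}, some element of $\Gamma_n$ fixes $q$ and takes $p$ to $c_2$. We may therefore assume that $p=c_2$.

Put $a\coloneqq c_1$ and $b_j\coloneqq e_2-e_j$ for $3\leq j\leq n$. These vanishing cycles form a basis of $W$, and $\langle a,b_j\rangle=1$. By Lemma~\ref{plane}, $\Gamma_n$ contains the involution $R_j$ that negates $\ZZ a+\ZZ b_j$ and fixes its orthogonal complement:
\[
  R_jv=v-2\langle v,b_j\rangle a-2\langle a,v\rangle b_j.
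\]
If $\langle a,v\rangle=1$, then $\langle a,R_jv\rangle=-1$, and so
\[
  T_a^{\pm1}v=v\pm a,\qquad R_iR_jv\equiv v+2(b_i-b_j)\pmod{\ZZ a}.
\]
It follows that the set of vanishing cycles $v$ with $\langle a,v\rangle=1$ is closed under adding $\pm a$ and under adding any $2(b_i-b_j)$. This set contains $c_2$. Since $\langle a,q\rangle=0$, the vector $q$ is an integer combination of $a$ and the differences $b_i-b_j$. Hence the set contains $c_2+2q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{eight}]
Write $x=\lambda p+q$ with $\lambda\in\ZZ$, $p\in H$ primitive, and $q\in W\cap H^\perp$. The operator $N_z$ is quadratic in $z$: we have $N_{sp+tq}=s^2N_p+st\,L+t^2N_q$, where $Lv\coloneqq\langle p,v\rangle q+\langle q,v\rangle p$. Comparing the coefficients of $N_p$, $L$ and $N_q$ gives
\[
  8N_x=(1+2\lambda)N_{p+2q}+(1-2\lambda)N_{p-2q}+(8\lambda^2-2)N_p.
\]
Since $\langle p,q\rangle=0$, we have $N_zN_{z'}=0$ for all $z,z'\in\ZZ p+\ZZ q$. Therefore
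\[
  T_x^{8m}=T_{p+2q}^{(1+2\lambda)m}\;T_{p-2q}^{(1-2\lambda)m}\;T_p^{(8\lambda^2-2)m}.
\]
By Lemma~\ref{cycles}, the vectors $p+2q$, $p-2q$ and $p$ are vanishing cycles, so each factor on the right lies in $\Gamma_n^m$.
\end{proof}

\begin{thebibliography}{ABGH20}

\bibitem[AC79]{AC79}
N. A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. \textbf{54} (1979), 318--327.

\bibitem[ABGH20]{ABGH20}
J. Appel, W. Bloomquist, K. Gravel and A. Holden, \emph{On quotients of congruence subgroups of braid groups}, arXiv:2011.13876 (2020).

\bibitem[Arn68]{Arn68}
V. I. Arnol'd, \emph{A remark on the branching of hyperelliptic integrals as functions of the parameters}, Funkcional. Anal. i Prilo\v{z}en. \textbf{2} (1968), no. 3, 1--3.

\bibitem[Ass78]{Ass78}
J. Assion, \emph{Einige endliche Faktorgruppen der Zopfgruppen}, Math. Z. \textbf{163} (1978), 291--302.

\bibitem[BH24]{BH24}
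I. Banerjee and P. Huxford, \emph{Generators for the level $m$ congruence subgroups of braid groups}, arXiv:2409.09612 (2024).

\bibitem[BM18]{BM18}
T. E. Brendle and D. Margalit, \emph{The level four braid group}, J. Reine Angew. Math. \textbf{735} (2018), 249--264.

\bibitem[BMP15]{BMP15}
T. E. Brendle, D. Margalit and A. Putman, \emph{Generators for the hyperelliptic Torelli group and the kernel of the Burau representation at $t=-1$}, Invent. Math. \textbf{200} (2015), 263--310.

\bibitem[Jan83]{Jan83}
W. A. M. Janssen, \emph{Skew-symmetric vanishing lattices and their monodromy groups}, Math. Ann. \textbf{266} (1983), 115--133.

\bibitem[Mar19]{Mar19}
D. Margalit, \emph{Problems, questions, and conjectures about mapping class groups}, Proc. Sympos. Pure Math. \textbf{102}, Amer. Math. Soc., 2019, 157--186.

\bibitem[Men65]{Men65}
J. Mennicke, \emph{Zur Theorie der Siegelschen Modulgruppe}, Math. Ann. \textbf{159} (1965), 115--129.

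\bibitem[Mil02]{Mil02}
G. A. Miller, \emph{Groups defined by the orders of two generators and the order of their product}, Amer. J. Math. \textbf{24} (1902), 96--100.

\bibitem[Moo97]{Moo97}
E. H. Moore, \emph{Concerning the abstract groups of order $k!$ and $\frac12k!$ holohedrically isomorphic with the symmetric and the alternating substitution-groups on $k$ letters}, Proc. London Math. Soc. \textbf{28} (1897), 357--366.

\bibitem[New72]{New72}
M. Newman, \emph{Integral matrices}, Academic Press, 1972.

\bibitem[NS64]{NS64}
M. Newman and J. R. Smart, \emph{Symplectic modulary groups}, Acta Arith. \textbf{9} (1964), 83--89.

\bibitem[Sty18]{Sty18}
C. Stylianakis, \emph{Congruence subgroups of braid groups}, Internat. J. Algebra Comput. \textbf{28} (2018), 345--364.

\bibitem[Waj80]{Waj80}
B. Wajnryb, \emph{On the monodromy group of plane curve singularities}, Math. Ann. \textbf{246} (1980), 141--154.

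\bibitem[Waj91]{Waj91}
B. Wajnryb, \emph{A braidlike presentation of $\Sp(n,p)$}, Israel J. Math. \textbf{76} (1991), 265--288.

\end{thebibliography}

\end{document}
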